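\documentclass[pra,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\refe}[1]{Eq.~(\ref{#1})}
\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Exact roton diagram and stripe order in quadrupolar Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the roton problem of a quasi-two-dimensional quadrupolar Bose-Einstein condensate analytically, for every alignment angle, density, and contact interaction. Earlier work found a ring-shaped roton, or two or four point-like ones. We prove that the number of point-like rotons of a stable condensate is zero, two, four, six, or eight, and that each value occurs. The stability boundary and the smallest density that supports rotons are obtained in closed form. We also determine the nature of the roton instability. The four-roton instability is always subcritical. For nonzero tilting angles below about $0.73$, however, there is a density window in which the condensate passes continuously into a locally stable stripe supersolid, without three-body forces or quantum fluctuations.
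\end{abstract}

\maketitle

\section{Introduction}

A minimum of the excitation energy at finite momentum was proposed by Landau to explain the properties of superfluid helium~\cite{Landau1947}. Such a roton marks a length scale on which the fluid is easily deformed. If its energy is lowered to zero, the fluid may collapse, or it may acquire a density modulation while remaining superfluid~\cite{Leggett1970,Pomeau1994}. The spectrum alone does not decide between these outcomes.

In ultracold gases both the spectrum and the outcome can be controlled. Rotons were predicted for flattened dipolar Bose-Einstein condensates (BECs)~\cite{Santos2003} and have been observed in erbium~\cite{Chomaz2018}. Stripe supersolids of tilted dipoles have also been reported~\cite{Stripe2025,Chandrashekara2026}. In the theory of dilute planar dipolar gases, the modulated states are stabilized by a three-body repulsion~\cite{Lu2015,Aleksandrova2023} or by quantum fluctuations~\cite{Ripley2023}.

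Quadrupolar gases~\cite{Bhongale2013,Lahrz2014} have a richer anisotropy. Lahrz, Lemeshko, and Mathey~\cite{LLM} mapped out the Bogoliubov spectrum of a quasi-2D quadrupolar BEC. They found one ring-shaped minimum, or two or four point-like minima, and suggested that the softening of these modes might lead to an ordered state. Other studies have addressed three-dimensional condensates~\cite{Andreev2014,Multipole2017}, the crystallization of a strongly correlated 2D gas with isotropic $1/r^{5}$ repulsion~\cite{Astrakharchik2021}, and quadrupolar droplets~\cite{Xia2025}. To our knowledge, Ref.~\cite{LLM} remains the most complete account of the rotons of tilted quadrupoles, and the question of the order has been left open.

In this paper we give the complete roton diagram of the model of Ref.~\cite{LLM}, including two types of spectra that were not found there, and we determine when the instability leads continuously to an ordered state. In Sec.~\ref{sec:theory} we reduce the spectrum to a single error function. Section~\ref{sec:stability} gives the stability boundary, and Sec.~\ref{sec:rotons} the classification of the rotons. In Sec.~\ref{sec:order} we turn to the density wave order, and in Sec.~\ref{sec:conclusion} we conclude. The longer proofs are collected in the appendices.

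\section{Quadrupolar condensates}\label{sec:theory}

We consider bosons of mass $m$ and areal density $n$ at zero temperature. As in Ref.~\cite{LLM}, they are taken to occupy the ground state of a trap of frequency $\omega_{z}$ and width $\lambda_{z}=\sqrt{\hbar/(m\omega_{z})}$. The quadrupoles point along $\vec{b}=(s,0,c)$, where $s=\sin\theta_{F}$, $c=\cos\theta_{F}$, and $0\leq\theta_{F}\leq\pi/2$. We abbreviate $T=\tan^{2}\theta_{F}$.

\subsection{Quadrupole-quadrupole interaction}

The quadrupole-quadrupole interaction (QQI) is $U(\vec{R})=8C_{q}P_{4}(\vec{b}\cdot\vec{R}/R)/R^{5}$, with the Legendre polynomial $P_{4}$ and a coupling $C_{q}>0$. In the plane it becomes
\begin{equation}\label{eq:U2D}
U_{\mathrm{2D}}(\vec{r})=\int\frac{\dd z}{\sqrt{2\pi}\lambda_{z}}\,U(\vec{r},z)\,\ee^{-z^{2}/2\lambda_{z}^{2}}\,.
\end{equation}
Its Fourier transform $V_{\mathrm{2D}}$ is defined with the angular integral taken first. We describe a momentum of modulus $k$ and angle $\beta$ to the $x$-axis by
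\begin{equation}
\xi=k^{2}\lambda_{z}^{2}\,,\qquad v=\tfrac{1}{2}s^{2}\cos2\beta\,.
\end{equation}
In Ref.~\cite{LLM}, $V_{\mathrm{2D}}$ is a long sum of hypergeometric functions. In Appendix~\ref{app:fourier} we show that
\begin{equation}\label{eq:V}
\frac{V_{\mathrm{2D}}}{V_{0}}=P_{4}(c)+\frac{s^{4}}{8}\,\xi\cos4\beta-H(v)\,G(\xi)\,,
\end{equation}
where $V_{0}=2\sqrt{2\pi}\,C_{q}/(3\lambda_{z}^{3})$ and
\begin{equation}
H(v)=(v+\delta)^{2}-8c^{4}\,,\qquad\delta=\tfrac{1}{2}s^{2}-3c^{2}\,.
\end{equation}
The radial function is $G=\xi\rho$, with
\begin{align}\label{eq:rho}
\rho(\xi)&=1-\sqrt{\pi\xi/2}\;\ee^{\xi/2}\,\mathrm{erfc}\sqrt{\xi/2}\nonumber\\
&=\int_{0}^{\infty}\frac{w_{0}(t)\,\dd t}{\xi+t}\,,\qquad w_{0}=\sqrt{\frac{t}{2\pi}}\,\ee^{-t/2}\,.
\end{align}
The same error function appears for quasi-2D dipoles~\cite{Fischer2006}. The function $\rho$ falls from $1$ to $0$, while $G$ rises from $0$ to $1$ and is strictly concave, with $G'(0)=1$. Equation~(\ref{eq:V}) reproduces the limits $k\to0$ and $k\to\infty$ of Ref.~\cite{LLM}. We will also use
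\begin{equation}
\sigma=\frac{\rho}{1-\rho}\,,\qquad Y=\xi^{2}\rho\,,\qquad W=\xi^{2}\sigma\,.
\end{equation}
Their derivatives, and the values needed below, are listed in Appendix~\ref{app:functions}.

\subsection{Bogoliubov spectrum}

We add a contact interaction $g_{\mathrm{2D}}$. It is measured in Ref.~\cite{LLM} by $\eta=-g_{\mathrm{2D}}/V_{\mathrm{2D}}(0)$, and the density is measured in units of $n_{c}=3\hbar^{2}\lambda_{z}/(\sqrt{2\pi}C_{q}m)$. We define
\begin{gather}
\nu=\frac{n}{n_{c}}\,,\qquad\kappa=\frac{1}{8}\left(\frac{1}{\nu}-s^{4}\right),\nonumber\\
\gamma=\frac{V_{\mathrm{2D}}(0)+g_{\mathrm{2D}}}{V_{0}}=(1-\eta)P_{4}(c)\,.
\end{gather}
Since $nV_{0}=2\nu\hbar\omega_{z}$, the Bogoliubov dispersion $\omega^{2}=(\hbar k^{2}/2m)^{2}+nk^{2}(V_{\mathrm{2D}}+g_{\mathrm{2D}})/m$ takes the form
\begin{align}\label{eq:disp}
\omega^{2}&=2\nu\omega_{z}^{2}\,\xi f(\xi,v)\,,\nonumber\\
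f&=\gamma+(\kappa+v^{2})\,\xi-H(v)\,G(\xi)\,.
\end{align}

\section{Stability of the condensate}\label{sec:stability}

We call the condensate stable if $\kappa>0$ and $f>0$ for all $\xi\geq0$ and all directions. The conditions $\kappa>0$ and $\gamma>0$ are the criteria at large and small momenta of Ref.~\cite{LLM}, with the marginal cases excluded. We assume $\kappa>0$ from now on, and derive the remaining criterion at finite momenta.

\subsection{Softest direction}

At fixed $\xi>0$, $f$ is a quadratic polynomial in $v$ with the positive leading coefficient $\xi(1-\rho)$. It therefore has a single minimum on the interval $|v|\leq s^{2}/2$. The unconstrained minimum is at $v=\delta\sigma(\xi)$, and $\sigma$ decreases from $\infty$ to $0$. We define the branching point $\xi_{b}$ by
\begin{equation}\label{eq:xib}
|\delta|\,\sigma(\xi_{b})=s^{2}/2\,,
\end{equation}
with $\xi_{b}=\infty$ for $\theta_{F}=0$ and $\xi_{b}=0$ for $\delta=0$.

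For $\xi\leq\xi_{b}$ the softest direction is the $k_{y}$-axis if $T<6$, and the $k_{x}$-axis if $T>6$. On this axis $H$ equals
\begin{equation}
H_{a}=\max\left(c^{4},\cos4\theta_{F}\right)>0\,.
\end{equation}
For $\xi>\xi_{b}$ there are four softest directions, given by
\begin{equation}\label{eq:angle}
\cos2\beta=\left(1-6/T\right)\sigma(\xi)\,.
\end{equation}
The minimum of $f$ over the directions is $\phi=\gamma+\kappa\xi+\Phi(\xi)$, where
\begin{equation}\label{eq:Phi}
\Phi=\begin{cases}s^{4}\xi/4-H_{a}G\,,&\xi\leq\xi_{b}\,,\\ -\xi\Lambda\,,&\xi\geq\xi_{b}\,,\end{cases}
\end{equation}
and $\Lambda=\delta^{2}\sigma-8c^{4}\rho$. The function $\Phi$ is continuously differentiable, and it depends on neither the density nor the contact interaction. The minimizing $v$ is unique and continuous in $\xi$. Hence the local minima of $\omega$ in the plane correspond exactly to the local minima of $\xi\phi(\xi)$.

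\subsection{Stability criterion at finite momenta}

Let $Q=-\Phi'$, so that $\phi'=\kappa-Q$. In Appendix~\ref{app:functions} we prove that $Q$ is strictly decreasing wherever it is positive, and that $Q(\infty)=0$. For $T\leq6$ we prove in addition that $Q<0$ at all $\xi\geq\xi_{b}$.

If $Q(0)\leq\kappa$, then $\phi$ is increasing. The condensate is stable for every $\gamma>0$ and has no rotons. Because $Q(0)=H_{a}-s^{4}/4$, the opposite case occurs precisely if
\begin{equation}\label{eq:nu0}
s^{4}<\frac{1}{\nu}<8H_{a}-s^{4}\,.
\end{equation}
Then $\phi$ has a single minimum $\xi_{0}$, with $Q(\xi_{0})=\kappa$, and the condensate is stable if and only if $\gamma>\gamma_{c}=-\kappa\xi_{0}-\Phi(\xi_{0})$. With $\xi_{0}$ as a parameter, the stability boundary reads
\begin{equation}\label{eq:bound2}
\frac{1}{\nu}=8H_{a}G'-s^{4}\,,\qquad\gamma_{c}=H_{a}\left(G-\xi_{0}G'\right)
\end{equation}
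for $\xi_{0}\leq\xi_{b}$, and
\begin{equation}\label{eq:bound4}
\frac{1}{\nu}=s^{4}+8(\xi\Lambda)'\,,\qquad\gamma_{c}=-\xi_{0}^{2}\Lambda'
\end{equation}
for $\xi_{0}>\xi_{b}$. All functions are evaluated at $\xi_{0}$. For $\theta_{F}>0$, exactly two modes soften in the first case and exactly four in the second. The second case requires $T>6$.

\section{Rotons}\label{sec:rotons}

By a roton we mean a local minimum of $\omega$ at $k\neq0$ in a stable condensate. The classification is as follows. For $\theta_{F}=0$ there is at most one ring of rotons. For $\theta_{F}>0$ the rotons form
\begin{itemize}
\item[(i)] one pair on an axis (two rotons),
\item[(ii)] one off-axis quartet (four rotons),
\item[(iii)] one pair and one quartet (six rotons), or
\item[(iv)] two quartets (eight rotons),
\end{itemize}
or they are absent. No other configuration exists, and each of these occurs in an open set of parameters. Types (iii) and (iv) are new. Table~\ref{tab:regimes} gives an overview.

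\begin{table}[b]
\caption{Rotons and roton instability as a function of the tilting angle. Here $\theta_{s}\approx0.73$, $\theta_{a}\approx0.955$, and $\theta_{b}\approx1.228$. The density $\nu_{t}$ is given by \refe{eq:tri}.}\label{tab:regimes}
\begin{ruledtabular}
\begin{tabular}{lll}
Angle&Rotons&Instability\\ \hline
$\theta_{F}=0$&none or ring&subcritical\\
$0<\theta_{F}<\theta_{s}$&0, 2&continuous if $\nu>\nu_{t}$\\
$\theta_{s}\leq\theta_{F}<\theta_{a}$&0, 2&subcritical\\
$\theta_{a}\leq\theta_{F}\leq\theta_{b}$&0&absent\\
$\theta_{b}<\theta_{F}\leq\pi/2$&0, 2, 4, 6, 8&subcritical
\end{tabular}
\end{ruledtabular}
\end{table}

To locate the rotons we write $(\xi\phi)'=\gamma-\Gamma(\xi)$, where
\begin{equation}\label{eq:Gamma}
\Gamma=\begin{cases}H_{a}Y'-(2\kappa+s^{4}/2)\,\xi\,,&\xi\leq\xi_{b}\,,\\ \delta^{2}W'-8c^{4}Y'-2\kappa\xi\,,&\xi\geq\xi_{b}\,.\end{cases}
\end{equation}
The function $\Gamma$ is continuous, starts at zero, and tends to $-\infty$. The rotons lie at the points where it crosses the level $\gamma$ from above. Their number and type therefore change only when $\gamma$ passes a local extremum of $\Gamma$ or the corner value $\Gamma(\xi_{b})$.

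At a roton $\phi'=-\phi/\xi<0$, so every roton has $\xi<\xi_{0}$. Conversely, the zero of $\xi\phi$ at $\gamma=\gamma_{c}$ turns into a roton when $\gamma$ is slightly increased. Thus rotons exist for some contact interaction if and only if \refe{eq:nu0} holds. The threshold density is $n_{c}/(8H_{a}-s^{4})$, which is $n_{c}/8$ at $\theta_{F}=0$ and $n_{c}/7$ at $\theta_{F}=\pi/2$. The interval~(\ref{eq:nu0}) is empty for $\theta_{a}\leq\theta_{F}\leq\theta_{b}$, where
\begin{equation}
\tan^{2}\theta_{a}=2\,,\qquad\tan^{2}\theta_{b}=4+\tfrac{2}{3}\sqrt{33}\,.
\end{equation}
In this range of angles no density and no contact interaction produces a roton.

We first consider $\xi_{0}\leq\xi_{b}$, which includes all angles $\theta_{F}<\theta_{a}$. Since $Y''$ is decreasing, $\Gamma$ is concave on the axis, and $\Gamma(\xi_{0})=\gamma_{c}$. There is one pair of rotons, or one ring, for $\gamma_{c}<\gamma<\gamma_{r}$, and none for $\gamma\geq\gamma_{r}$. Here $\gamma_{r}$ is the maximum of $\Gamma$, with the parametric form
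\begin{equation}
\frac{1}{\nu}=4H_{a}Y''-s^{4}\,,\qquad\gamma_{r}=H_{a}\left(Y'-\xi Y''\right).
\end{equation}

Next we consider $\xi_{0}>\xi_{b}$. This is the condition for quartets to exist at some $\gamma$. It requires $\theta_{F}>\theta_{b}$ and
\begin{equation}\label{eq:nux}
s^{4}<\frac{1}{\nu}<8G'(\xi_{b})\cos4\theta_{F}-s^{4}\,.
\end{equation}
In Appendix~\ref{app:count} we prove that there is at most one quartet unless
\begin{equation}\label{eq:window}
6+4\sqrt{3}<T<14\,,
\end{equation}
that is, unless $\theta_{F}$ lies between about $1.30$ and $1.31$. Inside this window there are at most two quartets, and two quartets exclude a pair. We also construct stable condensates with eight rotons there. They lie very close to $\kappa=0$, so their main role is to show that the bound is sharp.

Six rotons occur at moderate densities. They arise because the slope of $\Gamma$ jumps upwards at $\xi_{b}$, so that the corner can become a local minimum between two maxima. We work this out for $\theta_{F}=\pi/2$. Here $\rho(\xi_{b})=1/2$, which gives $\xi_{b}=0.37455$, and
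\begin{gather}
G'=\tfrac{1}{4}(1+\xi_{b})\,,\qquad Y''=\tfrac{1}{8}(\xi_{b}^{2}+8\xi_{b}+1)\,,\nonumber\\
W''=4Y''-2+(1-\xi_{b})^{2}
\end{gather}
at the corner. By \refe{eq:nux}, quartets require $\nu>1/(1+2\xi_{b})=0.572$. This sharpens the estimate $0.6$ of Ref.~\cite{LLM}. The one-sided slopes of $\Gamma$ are $Y''-(1/\nu+1)/4$ and $(W''-1/\nu+1)/4$. The corner is therefore a local minimum for
\begin{equation}\label{eq:six}
\frac{2}{(1+\xi_{b})(1+3\xi_{b})}<\nu<\frac{2}{\xi_{b}^{2}+8\xi_{b}-1}\,,
\end{equation}
or $0.685<\nu<0.936$. Six rotons are present if and only if \refe{eq:six} holds, $\gamma$ exceeds both $\gamma_{c}$ and $\Gamma(\xi_{b})=\xi_{b}(2+\xi_{b}-1/\nu)/4$, and $\gamma$ lies below both maxima of $\Gamma$.

As an example we take $\nu=3/4$. Equation~(\ref{eq:Gamma}) gives
\begin{gather}
\Gamma(0.3025)=0.0998\,,\qquad\Gamma(\xi_{b})=0.0975\,,\nonumber\\
\Gamma(0.5625)=0.0997\,.
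\end{gather}
The threshold $\gamma_{c}$ is the maximum of $\xi\sigma/4-\xi/24$. This function is concave by \refe{eq:sigma}, and at $\xi=1$ it has the value $0.0896$ and the slope $-0.0009$. Hence $\gamma_{c}<0.091$. With $\gamma=3(1-\eta)/8$, the condensate is stable with six rotons for $0.735\leq\eta\leq0.739$, and with four rotons at $\eta=0.75$. All inequalities are strict, so both types persist for nearby parameters. The six-roton window is narrow, but it is close to the four-roton example $\theta_{F}=1.55$, $\nu=0.8$, $\eta=0.725$ of Ref.~\cite{LLM}.

\section{Density wave order}\label{sec:order}

We now lower $\gamma$ through $\gamma_{c}$ and ask whether a weakly modulated state takes over. We write the condensate as $\sqrt{n(1+h)}\,\ee^{\mathrm{i}\vartheta}$ and fix the chemical potential at its value in the uniform state, $\mu=2\nu\gamma\hbar\omega_{z}$. With lengths in units of $\lambda_{z}$, the excess Gross-Pitaevskii grand potential per area is, in units of $n\hbar\omega_{z}/8$,
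\begin{equation}\label{eq:Omega}
\Omega=\left\langle hFh-\frac{h\,|\nabla h|^{2}}{1+h}+4(1+h)|\nabla\vartheta|^{2}\right\rangle.
\end{equation}
The brackets denote the spatial average, and $F=8\nu f$ acts by multiplication in momentum space. If $\vec{k}_{0}$ is a soft mode, then $F(\vec{k}_{0})=-\epsilon$, where $\epsilon=8\nu(\gamma_{c}-\gamma)$.

We follow the standard Landau expansion~\cite{Cross1993} and insert $h=a\cos\vec{k}_{0}\cdot\vec{r}+h_{0}+h_{2}\cos2\vec{k}_{0}\cdot\vec{r}$, where $h_{0}$ and $h_{2}$ are of order $a^{2}$. To fourth order,
\begin{align}
\Omega&=-\tfrac{1}{2}\epsilon a^{2}+F(0)h_{0}^{2}+\tfrac{1}{2}F(2\vec{k}_{0})h_{2}^{2}\nonumber\\
&\quad-\xi_{0}a^{2}\left(\tfrac{1}{2}h_{0}+\tfrac{3}{4}h_{2}\right)+\tfrac{1}{8}\xi_{0}a^{4}\,.
\end{align}
Higher harmonics first contribute at sixth order. Minimizing over $h_{0}$ and $h_{2}$ gives
\begin{align}\label{eq:Landau}
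\Omega&=-\tfrac{1}{2}\epsilon a^{2}+\tfrac{1}{8}\xi_{0}u\,a^{4}\,,\nonumber\\
u&=1-\frac{\xi_{0}}{2F(0)}-\frac{9\xi_{0}}{4F(2\vec{k}_{0})}\,,
\end{align}
with $u$ evaluated at threshold.

Along the direction of $\vec{k}_{0}$ we have $F=A\xi+8\nu(\gamma-HG)$, where
\begin{equation}
A=1+\nu s^{4}\cos4\beta\,,\qquad0<A<2\,.
\end{equation}
At threshold, $F$ and $\partial_{\xi}F$ vanish at $\xi_{0}$. We use these two conditions to eliminate $\gamma$ and $H$, and find
\begin{equation}\label{eq:u}
u=1-B(\xi_{0})/A\,,
\end{equation}
with the parameter-free function
\begin{equation}\label{eq:B}
B(\xi)=\frac{\xi G'}{2(G-\xi G')}+\frac{9\xi G'}{4\left[3\xi G'+G-G(4\xi)\right]}\,.
\end{equation}
Substituting $t=\xi\zeta$ in \refe{eq:rho} turns this into
\begin{equation}
B=\frac{1}{2\langle1/\zeta\rangle_{\xi}}+\frac{1}{\langle4/(4+\zeta)\rangle_{\xi}}\,,
\end{equation}
where $\langle\cdot\rangle_{\xi}$ is the average over $\zeta>0$ with the weight $\zeta^{3/2}(1+\zeta)^{-2}\ee^{-\xi\zeta/2}$. The $\xi$-derivative of such an average is $-1/2$ times the covariance with $\zeta$, which is positive for a decreasing function. Therefore $B$ decreases strictly, from $\infty$ at $\xi=0$ to $1$ at $\xi=\infty$. From $B(1)=2.115$ and $B(1.21)=1.986$ we see that $B=2$ at a unique point $\xi_{s}\approx1.2$.

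A continuous transition thus needs both $A>1$ and $\xi_{0}>\xi_{s}$. The first condition says that the $k^{2}$ term of the QQI must be repulsive along the soft mode. It fails at $\theta_{F}=0$.

For $\theta_{F}>\theta_{b}$ the two conditions are incompatible. Here $\cos2\beta>0$, so $A>1$ implies $\cos2\beta>1/\sqrt{2}$. By Eqs.~(\ref{eq:xib}) and (\ref{eq:angle}), $\sigma(\xi_{0})\geq\cos2\beta$, whereas $\sigma(1)=0.525$. Hence $\xi_{0}<1$, and $u<0$ in every case. In particular, the four-roton instability is always subcritical. The uniform state is no longer a local minimum at $\gamma_{c}$, and neither the stripes nor the rhombic lattice that bifurcate from it are stable, see Appendix~\ref{app:stripes}.

For $0<\theta_{F}<\theta_{a}$ the soft modes lie on the $k_{y}$-axis, and $A=1+\nu s^{4}$. By \refe{eq:bound2}, $\xi_{0}$ increases with $\nu$, so $u$ increases strictly as well. It starts from $-\infty$. At the largest density, $\nu s^{4}\to1$, we have $A\to2$ and $G'(\xi_{0})\to T^{2}/4$. Consequently $u$ becomes positive if and only if $\theta_{F}<\theta_{s}$, where
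\begin{equation}
\tan^{4}\theta_{s}=4G'(\xi_{s})\,,\qquad\theta_{s}\approx0.73\,.
\end{equation}
For these angles, $u>0$ precisely for $\nu_{t}<\nu<s^{-4}$. The tricritical line $\nu_{t}(\theta_{F})$ is given in terms of $\xi>\xi_{s}$ by
\begin{equation}\label{eq:tri}
\nu_{t}s^{4}=B-1\,,\qquad T^{2}=8G'\left(1-1/B\right).
\end{equation}

In this window, and for $\gamma$ slightly below $\gamma_{c}$, the Gross-Pitaevskii equation has a stripe solution with
\begin{equation}\label{eq:amp}
a^{2}=\frac{16\nu(\gamma_{c}-\gamma)}{\xi_{0}u}+O\!\left((\gamma_{c}-\gamma)^{2}\right).
\end{equation}
In Appendix~\ref{app:stripes} we prove its existence, and we show that the second variation of $\Omega$ is non-negative for perturbations of every wave vector in the plane. The superfluid fraction is $1$ along the stripes. Across them, minimizing the phase term of \refe{eq:Omega} gives Leggett's expression~\cite{Leggett1970}, $[\langle1+h\rangle\langle(1+h)^{-1}\rangle]^{-1}=1-a^{2}/2+O(a^{4})$. The state is therefore a supersolid.

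As an example, we choose $T=2/5$, i.e., $\theta_{F}=0.564$, and $\xi_{0}=4$. Then $\nu=8.06$, $A=1.658$, and $B=1.431$, so that $u=0.14$. Stripes of period $\pi\lambda_{z}$ appear when the repulsive contact interaction is lowered through $g_{\mathrm{2D}}=0.289\,V_{0}$.

\section{Conclusion}\label{sec:conclusion}

We have obtained the roton diagram of a quasi-2D quadrupolar condensate in analytic form. Besides the ring, the pair, and the quartet of Ref.~\cite{LLM}, it contains spectra with six and with eight rotons, and no others. The suggestion that the roton instability leads to order is confirmed in a well-defined region. At small tilting angles and high densities the condensate enters a stripe supersolid continuously. The four-roton instability, in contrast, is always subcritical, and our expansion does not determine its final state.

These statements concern the mean-field model of Ref.~\cite{LLM}, and the stability of the stripes is local, like that of the uniform state. Two assumptions of the model matter for experiments. First, the transverse profile is frozen, which requires $\mu\ll\hbar\omega_{z}$. The six-roton example has $\mu\approx0.15\,\hbar\omega_{z}$. The stripe example has $\mu\approx3.5\,\hbar\omega_{z}$ and, like the small-angle examples of Ref.~\cite{LLM}, lies outside this limit. Second, short-range molecular forces can add terms proportional to $k^{2}$ and $k^{2}\cos2\beta$ to \refe{eq:V}. These would move the boundaries, while \refe{eq:u} would still hold with a modified $A$. Including the transverse excitations is the natural next step.

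\onecolumngrid
\appendix

\section{Fourier transform of $U_{\mathrm{2D}}(\vec{r})$}\label{app:fourier}

For $R\neq0$ we have $U=(C_{q}/3)(\vec{b}\cdot\nabla)^{4}R^{-1}$. Read as a distribution, the right-hand side has the Fourier transform $(4\pi C_{q}/3)(\vec{b}\cdot\vec{K})^{4}/K^{2}$. The projection~(\ref{eq:U2D}) turns this into an average over a standard Gaussian variable $\tau=K_{z}\lambda_{z}$. With $\ell=s\cos\beta$, polynomial division gives
\begin{equation}\label{eq:Vtilde}
\frac{\tilde{V}}{V_{0}}=\overline{\frac{(\sqrt{\xi}\,\ell+c\tau)^{4}}{\xi+\tau^{2}}}=c^{4}+(6\ell^{2}c^{2}-c^{4})\,\xi+H\xi^{2}\,\overline{\frac{1}{\xi+\tau^{2}}}=c^{4}+\ell^{4}\xi-HG\,.
\end{equation}
Here $H=\ell^{4}-6\ell^{2}c^{2}+c^{4}=(v+\delta)^{2}-8c^{4}$, and we used $\rho=\overline{\tau^{2}/(\xi+\tau^{2})}$. The inverse transforms of $\tilde{V}$ and $V_{\mathrm{2D}}$ both equal $U_{\mathrm{2D}}$ for $r\neq0$. Their difference is supported at the origin, so $V_{\mathrm{2D}}-\tilde{V}$ is a polynomial in $\vec{k}$, which we now determine.

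Let $\partial_{\pm}=\partial_{x}\pm\mathrm{i}\partial_{y}$. Because $\partial_{+}\partial_{-}R^{-1}=-\partial_{z}^{2}R^{-1}$ for $R\neq0$, $U$ is a linear combination of the functions
\begin{equation}
\partial_{z}^{4-j}\partial_{\pm}^{j}R^{-1}\propto\partial_{z}^{4-j}\left(r^{j}\ee^{\pm\mathrm{i}j\alpha}R^{-2j-1}\right),\qquad j=0,\dots,4\,,
\end{equation}
where $\alpha=\arg\vec{r}$. The terms with odd $j$ drop out of \refe{eq:U2D}. In the others we move the $z$-derivatives onto the Gaussian. This gives $U_{\mathrm{2D}}=u_{0}+u_{2}\cos2\alpha+u_{4}\cos4\alpha$, with $u_{0}=O(|\ln r|)$, $u_{2}=O(r^{-2})$, and $u_{4}=O(r^{-4})$ at small $r$. At large $r$ all three are $O(r^{-5})$. The harmonics of $V_{\mathrm{2D}}$ are proportional to the absolutely convergent integrals $\int_{0}^{\infty}u_{j}\mathrm{J}_{j}(kr)\,r\,\dd r$. As $k\to\infty$, the one with $j=0$ tends to zero by the Riemann-Lebesgue lemma. Rescaling $r$ shows that the one with $j=2$ is bounded and that the one with $j=4$ is $O(k^{2})$.

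The polynomial therefore has degree at most two, and by reflection symmetry it is $V_{0}(a_{0}+a_{1}\xi+a_{2}\xi\cos2\beta)$. Now $\ell^{4}=s^{4}(3+4\cos2\beta+\cos4\beta)/8$, $G\to1$, and the angular average of $H$ is $P_{4}(c)$. The conditions for $j=0$ and $j=2$ fix $a_{0}=P_{4}(c)-c^{4}$, $a_{1}=-3s^{4}/8$, and $a_{2}=-s^{4}/2$. This is \refe{eq:V}.

\section{Properties of the radial functions}\label{app:functions}

\subsection{Derivatives and values}

Equation~(\ref{eq:rho}) implies $2\xi\rho'=(1+\xi)\rho-1$, and hence
\begin{gather}
G'=\tfrac{1}{2}\left[(\xi+3)\rho-1\right],\qquad Y'=\tfrac{1}{2}\xi\left[(\xi+5)\rho-1\right],\qquad Y''=\tfrac{1}{4}\left[(\xi^{2}+10\xi+15)\rho-\xi-7\right],\\
(\xi\sigma)'=\frac{G'-\rho^{2}}{(1-\rho)^{2}}\,,\qquad W'=\xi\left[\sigma+(\xi\sigma)'\right],\qquad W''=\frac{Y''-2\rho^{2}+2(\xi\rho')^{2}/(1-\rho)}{(1-\rho)^{2}}\,.
\end{gather}
The decimal values in this paper follow from these formulas and from tabulated values of the error function, which give
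\begin{equation}
\begin{array}{c|cccccccc}
\xi&9/64&0.3025&0.5625&1&1.21&4&4.84&16\\ \hline
\rho&0.64318&0.53305&0.43557&0.34432&0.31498&0.157262&0.13776&0.05339
\end{array}
\end{equation}

On the axis, $Q=H_{a}G'-s^{4}/4$ is strictly decreasing. Off the axis, $Q=(\xi\Lambda)'$ tends to zero at infinity. It remains to prove the off-axis properties of $Q$ used in Sec.~\ref{sec:stability}.

\subsection{The case $T\leq6$}

For $\xi\geq\xi_{b}$ the minimizing $v$ satisfies $v+\delta=\delta/(1-\rho)\in[-3c^{2},0]$. In the notation of Appendix~\ref{app:fourier}, $G'=\overline{\tau^{4}/(\xi+\tau^{2})^{2}}$, so $\rho^{2}\leq G'<\min(\rho,3/\xi^{2})$. Therefore
\begin{equation}
Q=(v+\delta)^{2}(G'-\rho^{2})-8c^{4}G'\leq c^{4}\left(G'-9\rho^{2}\right).
\end{equation}
The weight $w_{0}$ is a probability density with mean $3$, so Jensen's inequality gives $\rho\geq1/(\xi+3)$. For $\xi\leq6$ we obtain $G'<\rho\leq9\rho^{2}$. For $\xi\geq6$ we obtain $G'<3/\xi^{2}<9/(\xi+3)^{2}\leq9\rho^{2}$. Hence $Q<0$.

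\subsection{Spectral representation}

The function $\rho$ is analytic in the plane cut along the negative axis. It is non-real for non-real $\xi$, and $\rho<1$ for $\xi>0$. Thus $\sigma$ is analytic in the same domain. It is $O(|\xi|^{-1})$ at infinity and $O(|\xi|^{-1/2})$ at the origin, and $\mathrm{Im}\,\sigma=\mathrm{Im}\,\rho/|1-\rho|^{2}$. Cauchy's formula gives
\begin{equation}\label{eq:sigma}
\sigma(\xi)=\int_{0}^{\infty}\frac{w_{0}(t)}{N(t)}\frac{\dd t}{\xi+t}\,,\qquad N=|1-\rho(-t+\mathrm{i}0)|^{2}=y^{2}\ee^{-y^{2}}\left(\frac{\pi}{2}+I^{2}\right),
\end{equation}
where $y=\sqrt{t}$ and $I=\int_{0}^{y}\ee^{z^{2}/2}\dd z$. We have $N(0)=0$ and $N(\infty)=1$.

We show that $N$ has at most one turning point and that $N<2$. With $E=\ee^{y^{2}/2}$,
\begin{equation}\label{eq:dN}
\frac{\dd N}{\dd y}=2y\ee^{-y^{2}}\left[(1-y^{2})\left(\frac{\pi}{2}+I^{2}\right)+yIE\right].
\end{equation}
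This is positive for $0<y\leq1$. For $y>1$ it has the sign of $K-\pi/2$, where $K=yIE/(y^{2}-1)-I^{2}$. Setting $D=y^{4}-2y^{2}+3>0$ and $L=I-y(y^{2}-1)E/D$, we find
\begin{equation}
\frac{\dd K}{\dd y}=-\frac{EDL}{(y^{2}-1)^{2}}\,,\qquad\frac{\dd L}{\dd y}=\frac{4E(y^{2}-1)(y^{2}-3)}{D^{2}}\,.
\end{equation}
On $y\geq1$, $L$ is smallest at $y^{2}=3$. Three terms of the Taylor series of $I$ give $L\geq\sqrt{3}\,(1.725-\ee^{3/2}/3)>0$ there. So $K$ is strictly decreasing, and $N$ has at most one turning point, which is a maximum. At $y^{2}=7/2$ the series gives $I/y=2.07693$ and $K=1.635>\pi/2$, so the maximum lies at $y^{2}>7/2$. At the maximum, \refe{eq:dN} yields $(y^{2}-1)N=y^{3}I/E\leq y^{2}\sqrt{N}$. Hence $N<(7/5)^{2}<2$.

It follows that
\begin{equation}
\Lambda=\int_{0}^{\infty}\frac{w(t)\,\dd t}{\xi+t}\,,\qquad w=w_{0}\left(\frac{\delta^{2}}{N}-8c^{4}\right).
\end{equation}
For $\delta\neq0$, the weight $w$ is positive at small $t$ and changes sign at most twice. It is positive everywhere if $\delta^{2}\geq16c^{4}$. The first moments of $w_{0}$ are $1,3,15,105$. Expanding $\sigma=\rho+\rho^{2}+\dots$ in $1/\xi$ shows that those of $w_{0}/N$ are $1,2,10,74$. With $\Delta=\delta^{2}-12c^{4}$, the moments $m_{j}=\int t^{j}w\,\dd t$ are
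\begin{equation}
m_{0}=4c^{4}+\Delta\,,\qquad m_{1}=2\Delta\,,\qquad m_{2}=10\Delta\,,\qquad m_{3}=48c^{4}+74\Delta\,.
\end{equation}

\subsection{The case $T>6$}

In this subsection we use the off-axis expressions for all $\xi>0$. Let $Z=(\xi^{2}\Lambda)''=\delta^{2}W''-8c^{4}Y''$. Both $Q$ and $Z$ vanish at infinity, and
\begin{equation}\label{eq:QZ}
Q'=-2\int_{0}^{\infty}\frac{t\,w\,\dd t}{(\xi+t)^{3}}\,,\qquad Z'=-6\int_{0}^{\infty}\frac{t^{2}w\,\dd t}{(\xi+t)^{4}}\,.
\end{equation}
We use Descartes' rule for Laplace transforms~\cite{Polya}: the number of real zeros of $\int_{0}^{\infty}g(t)\ee^{-\xi t}\dd t$ in the interior of its range of convergence, counted with multiplicity, is at most the number of sign changes of $g$. Since $(\xi+t)^{-j}\propto\int_{0}^{\infty}z^{j-1}\ee^{-z(\xi+t)}\dd z$, two applications show that $Q'$ and $Z'$ each have at most two zeros. Both tend to $-\infty$ as $\xi\to0$, because $w\sim t^{-1/2}$ at small $t$.

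If $\Delta<0$, then $m_{1}$ and $m_{2}$ are negative, so $Q'$ and $Z'$ are positive at large $\xi$. Each then changes sign exactly once. Thus $Q$ and $Z$ first decrease and then increase to zero, and each is strictly decreasing wherever it is positive. By continuity in $\Delta$, $Z'$ cannot pass from positive to negative values at $\Delta=0$ either.

If $\Delta=0$, then $m_{1}=m_{2}=0$. This forces two sign changes $t_{1}<t_{2}$, with $w<0$ between them. We may subtract from the strictly convex function $(\xi+t)^{-3}$ its chord through $t_{1}$ and $t_{2}$ without changing $Q'$. The integrand then has a fixed sign, so $Q'<0$. Increasing $\Delta$ adds a positive term to $w$, so $Q'<0$ for all $\Delta\geq0$. The same argument gives $\int t\,w/(\xi+t)\,\dd t>0$ at $\Delta=0$. In all cases, $Q$ is strictly decreasing wherever it is positive.

\section{Number of roton minima}\label{app:count}

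On the axis $\Gamma$ is strictly concave, so there is at most one pair. Quartets require $T>6$. Off the axis,
\begin{equation}\label{eq:Goff}
\Gamma=m_{0}-J(\xi)-2\kappa\xi\,,\qquad J=\int_{\xi}^{\infty}Z\,\dd\xi'=\int_{0}^{\infty}\frac{t^{2}w\,\dd t}{(\xi+t)^{2}}\,,
\end{equation}
and $\Gamma'=Z-2\kappa$.

\subsection{Upper bound}

If $\Delta\leq0$ or $\delta^{2}\geq16c^{4}$, then $Z$ is decreasing wherever it is positive. So $\Gamma'$ changes sign at most once, from positive to negative, and there is at most one quartet. Since $\delta=c^{2}(T-6)/2$, the remaining range $12c^{4}<\delta^{2}<16c^{4}$ is the window~(\ref{eq:window}). There $\Gamma'$ has at most three zeros and is negative at infinity. Hence $\Gamma$ has at most two intervals of decrease, and there are at most two quartets.

Suppose that there are two. Between them $\Gamma$ has a local minimum $\xi_{2}$, at which $\Gamma<\gamma$, $Z=2\kappa$, and $Z'\geq0$. With $X=J+\xi Z$, this gives $\gamma>m_{0}-X(\xi_{2})$. We split $Z=Z_{0}+\Delta W''$, where $Z_{0}=c^{4}(12W''-8Y'')$. Correspondingly $X=X_{0}+\Delta X_{1}$, where $X_{1}=1-W'+\xi W''$. By \refe{eq:sigma}, $W'''<0$, so $Z_{0}'(\xi_{2})>0$.

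By Appendix~\ref{app:functions}, $Z_{0}'\geq0$ then holds for all $\xi\geq\xi_{2}$. Because $X_{0}'=\xi Z_{0}'$, and both $Z_{0}$ and $X_{0}$ vanish at infinity, they are negative for $\xi\geq\xi_{2}$. At $\xi=1$ we have $Y''=0.23808$, $W'=0.68815$, and $W''=0.17421$. Thus $Z_{0}(1)>0$, which implies $\xi_{2}>1$. Since $X_{1}$ is decreasing, $X_{1}(\xi_{2})<X_{1}(1)<1/2$. Two quartets therefore require
\begin{equation}\label{eq:lower}
\gamma>4c^{4}+\tfrac{1}{2}\Delta=c^{4}\left[\tfrac{1}{8}(T-6)^{2}-2\right].
\end{equation}

On the other hand, the concave function $Y'$ lies below its tangent at $\xi=9/64$, where $Y'=0.16216$ and $Y''=0.85606$. Hence $Y'<0.042+0.857\,\xi$. In the window we have $H_{a}=c^{4}(T^{2}-6T+1)<(113/196)\,s^{4}$, so that $0.857H_{a}<s^{4}/2$. By \refe{eq:Gamma}, a pair therefore requires
\begin{equation}\label{eq:upper}
\gamma<0.042\,c^{4}\,(T^{2}-6T+1)\,.
\end{equation}
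At $T=6+4\sqrt{3}$, the right-hand sides of Eqs.~(\ref{eq:lower}) and (\ref{eq:upper}) are $4c^{4}$ and $3.80\,c^{4}$. Their difference, divided by $c^{4}$, has the derivative $0.166\,T-1.248>0$. The two conditions are thus incompatible throughout the window, and there are never more than eight rotons.

\subsection{Existence of eight rotons}

At $\Delta=0$ we have $J\sim-2m_{3}/\xi^{3}<0$ for large $\xi$. By continuity, we can fix a small $\Delta>0$ and a point $\xi_{A}>\xi_{b}$ with $J(\xi_{A})<0$. Now $J\sim10\Delta/\xi^{2}$ at infinity, so there is a point $\xi_{B}>\xi_{A}$ with $J(\xi_{B})>0$. For a large number $M$, we choose the density and the contact interaction such that
\begin{equation}
\kappa=M^{-3}\,,\qquad\gamma=m_{0}-CM^{-2}\,,\qquad C=3+10\Delta\,.
\end{equation}
Then $\gamma-\Gamma=J-CM^{-2}+2\xi M^{-3}$ is negative at $\xi_{A}$, positive at $\xi_{B}$, negative at $\xi=M$, and positive at infinity. This gives two quartets.

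To check stability, we note that $\Phi\geq-\xi\Lambda$ for all $\xi$, because the right-hand side is the unconstrained minimum. The last inequality of Appendix~\ref{app:functions} and $\xi+t\leq(1+\xi)(1+t)$ give $\int t\,w/(\xi+t)\,\dd t\geq C_{1}/(1+\xi)$, where $C_{1}=\Delta\int t\,w_{0}/[N(1+t)]\,\dd t>0$. Therefore
\begin{equation}
\phi\geq-\frac{C}{M^{2}}+\frac{\xi}{M^{3}}+\frac{C_{1}}{1+\xi}\geq\frac{2\sqrt{C_{1}}}{M^{3/2}}-\frac{C}{M^{2}}-\frac{1}{M^{3}}>0
\end{equation}
for large $M$. All inequalities are strict, so the eight rotons persist in an open set of parameters.

\section{Existence and stability of the stripes}\label{app:stripes}

Let $0<\theta_{F}<\theta_{a}$ and $u>0$. By Sec.~\ref{sec:stability}, $F$ vanishes at threshold only at $\pm\vec{k}_{0}$, and it grows like $k^{2}$ in every direction. Its Hessian at $\vec{k}_{0}$ is positive definite. Radially this follows from $G''<0$. In the angular direction it follows from $\xi_{0}<\xi_{b}$, which makes $\partial_{v}f$ strictly positive at the endpoint $v=-s^{2}/2$. Moreover, $F$ is twice continuously differentiable in $\vec{k}$, including at the origin. Indeed, $\xi(v^{2}-H)$ is a polynomial in $\vec{k}$, and the remainder $H\xi(1-\rho)$ is of order $k^{3}$.

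We use the bifurcation theorem of Crandall and Rabinowitz~\cite{Crandall1971}. It states that a unique curve of solutions branches off a trivial one if the linearization has a one-dimensional kernel and a range of codimension one, and if its parameter derivative maps the kernel outside the range. The Euler-Lagrange equation of \refe{eq:Omega} at $\vartheta=0$ is an analytic map from $H^{2}$ to $L^{2}$, on even functions of $\vec{k}_{0}\cdot\vec{r}$ with period $2\pi$. Its linearization is proportional to $F$, with the kernel $\cos\vec{k}_{0}\cdot\vec{r}$, and $\partial_{\epsilon}F=-1$. The theorem applies and gives a branch that is analytic in $a$. A shift by half a period maps $a\to-a$. Equation~(\ref{eq:Landau}) then yields $\epsilon=\xi_{0}ua^{2}/2+O(a^{4})$, which is \refe{eq:amp}.

For the stability we use the sideband method of pattern formation~\cite{Cross1993}. The second variation of $\Omega$ is the sum of the non-negative phase part $4\langle(1+h)|\nabla\vartheta|^{2}\rangle$ and the density part
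\begin{equation}
\mathcal{L}[\tilde{h}]=\left\langle(1+h)\left|\nabla\frac{\tilde{h}}{1+h}\right|^{2}+\tilde{h}^{*}(F-\xi)\tilde{h}\right\rangle.
\end{equation}
This form differs from $\langle\tilde{h}^{*}F\tilde{h}\rangle$ at threshold by $O(a)$ times the squared $H^{1}$ norm. We decompose it into Bloch waves with momenta $\vec{q}+j\vec{k}_{0}$, where $j$ is an integer, $|q_{y}|\leq k_{0}/2$, and $q_{x}$ is arbitrary. Outside a fixed small neighborhood of $\vec{q}=0$, the threshold value of $F$ is bounded below by a positive constant times $1+|\vec{q}+j\vec{k}_{0}|^{2}$. So $\mathcal{L}$ is positive there for small $a$.

Inside the neighborhood, the same bound holds for all $j\neq\pm1$, including $j=0$. Eliminating these modes leaves a Hermitian $2\times2$ matrix $\mathcal{M}(\vec{q},a)$, which is non-negative if and only if $\mathcal{L}$ is. It is twice continuously differentiable in $\vec{q}$, and analytic and even in $a$. We use the basis $\ee^{\mathrm{i}\vec{q}\cdot\vec{r}}\cos\vec{k}_{0}\cdot\vec{r}$ and $\ee^{\mathrm{i}\vec{q}\cdot\vec{r}}\sin\vec{k}_{0}\cdot\vec{r}$. Inversion symmetry makes the diagonal elements even in $\vec{q}$ and the off-diagonal element odd.

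At $a=0$ the diagonal elements are $[F(\vec{k}_{0}+\vec{q})+F(\vec{k}_{0}-\vec{q})]/2=\mathcal{D}(\vec{q})+O(q^{4})$, with a positive definite quadratic form $\mathcal{D}$, and the off-diagonal element is $O(q^{3})$. At $\vec{q}=0$, translation invariance gives $\mathcal{M}_{22}=0$, and \refe{eq:Landau} gives $\mathcal{M}_{11}=\xi_{0}ua^{2}+O(a^{4})$. Altogether,
\begin{equation}
\mathcal{M}_{11}=\left(\xi_{0}ua^{2}+\mathcal{D}\right)\left[1+O(a^{2}+q^{2})\right],\qquad\mathcal{M}_{22}=\mathcal{D}\left[1+O(a^{2}+q^{2})\right],\qquad\mathcal{M}_{12}=O\!\left(q\,(a^{2}+q^{2})\right).
\end{equation}
The product of the diagonal elements is at least a positive constant times $q^{2}(a^{2}+q^{2})$, while $|\mathcal{M}_{12}|^{2}=O(q^{2}(a^{2}+q^{2})^{2})$. Hence $\mathcal{M}$ is positive definite for small $a$ and small $q\neq0$. The only zero modes of the second variation are the translation and the global phase. Since its density and phase parts are both non-negative, all Bogoliubov frequencies of the stripes are real.

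If $u<0$, then \refe{eq:Landau} shows that $\Omega<0$ for small $a\neq0$ at $\epsilon=0$, and that the bifurcating stripes have $\mathcal{M}_{11}<0$. For a soft quartet $\pm\vec{k}_{1},\pm\vec{k}_{2}$ we eliminate all other modes of the lattice generated by $\vec{k}_{1}$ and $\vec{k}_{2}$. None of them is soft, by Sec.~\ref{sec:stability}. By translation invariance, the reduced potential depends only on the squared amplitudes $a_{1}^{2}$ and $a_{2}^{2}$, and it reduces to \refe{eq:Landau} for $a_{2}=0$. At any small stationary point with $a_{1}\neq0$ we therefore have $\partial^{2}\Omega/\partial a_{1}^{2}=\xi_{0}ua_{1}^{2}\,[1+o(1)]<0$, and likewise for $a_{2}$. Neither the stripes nor the rhombic lattice is a local minimum.

\end{document}
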